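# Partial functions with range: opposite, iteration, and optimal representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch, Jackson and Mikulás finitely axiomatised the algebras of partial functions with composition, antidomain, range, intersection and preferential union. For finite algebras they also included maximum iterate. We strengthen their representation theorem in three ways. We add the opposite operation, whose axiomatisation McLean and Mikulás record as open. We extend the treatment of maximum iterate to all countable algebras, and show that no axiomatisation in $L_{\infty\omega}$ works in cardinality $\aleph_1$. Finally, we determine the size of base needed for an $n$-element algebra, including the leading constant in the exponent. For composition, antidomain and range, the known bound $n^{n+1}$ drops to $2n$. With intersection, the known double-exponential bound drops to $n^{(1/2+o(1))n}$, which is optimal.

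## 1. Introduction

### 1.1. Operations

We compose partial functions on a set $X$, the *base*, from left to right, and write $ab$ for $a\mathbin{;}b$. The other operations are as follows.

- $D(a)$, $R(a)$, $A(a)$ and $F(a)$ are the identity maps on the domain of $a$, its range, the complement of its domain, and its set of fixed points.
- $0$ is the empty function, $1$ is the identity, and $a\wedge b=a\cap b$.
- The *preferential union* is $a\sqcup b=a\cup A(a)b$.
- The *maximum iterate* is $a^\uparrow=\bigcup_{n\ge0}a^nA(a)$.
- The *opposite* $a^{-1}$, Menger's bilateral inverse, maps $y$ to $x$ exactly when $x$ is the unique $a$-preimage of $y$.

Throughout, a *signature* $\tau$ is a set of these symbols that contains $\{;,D,R\}$, and contains $A$ if it contains $\sqcup$ or $\uparrow$. When $A\in\tau$ we use the terms $0=A(x)x$ and $1=A(0)$. A *representation* of a $\tau$-algebra is an embedding into the $\tau$-algebra of all partial functions on some set.

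### 1.2. Previous results

Schein [9] finitely axiomatised the representable $\{;,D,R\}$-algebras by quasi-equations. Jackson and Stokes [3] added $\wedge$ and $F$. The main theorem of Hirsch, Jackson and Mikulás [2, Theorem 4.1] gives a finite quasi-equational axiomatisation for $\{;,A,R\}$, and shows that the representable $\{;,\wedge,A,R\}$-algebras form a finitely based variety. It extends to $\sqcup$ and, for finite algebras only, to $\uparrow$. In sufficiently rich signatures with $\uparrow$, the equational theory is $\Pi^1_1$-hard [1].

For signatures containing opposite, McLean and Mikulás [7, §2] note that axiomatisations "remain to be found".

The best bounds I know for the base of a representable $n$-element algebra are:

- $n^{n+1}$, without intersection or opposite [2];
- $n^{n^{O(\sqrt n)}}$, with intersection [7].

### 1.3. Axioms

The *basic* operations are those in $\tau\cap\{;,D,R,A\}$. Let (B) be the finite axiomatisation of their representation class: Schein's if $A\notin\tau$, and that of [2], together with $D(x)=A(A(x))$, if $A\in\tau$.

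The letters $d,e$ range over *domain elements*, that is, elements of the form $D(u)$. We write $e\le d$ for $ed=e$. Let $\mathrm{Ax}(\tau)$ consist of (B) and the following laws for the symbols present in $\tau$.

- **(0)** $0x=x0=D(0)=0$.
- **(1)** $1x=x1=x$.
- **(F)** $D(F(x))=F(x)=F(x)x$, and $ex=e\Rightarrow e\le F(x)$.
- **(∧)** $x\wedge y=D(x\wedge y)x=D(x\wedge y)y$, and $ex=ey\Rightarrow eD(x)\le D(x\wedge y)$.
- **(⊔)** $D(x)(x\sqcup y)=x$ and $A(x)(x\sqcup y)=A(x)y$.
- **(↑)** $D(x)x^\uparrow=xx^\uparrow$ and $A(x)x^\uparrow=A(x)$.
- **(O)** $x^{-1}x=D(x^{-1})$, $\;xx^{-1}=R(x^{-1})$, and
$$yx=D(y)\ \ \&\ \ xy=R(y)\quad\Longrightarrow\quad D(y)\le D(x^{-1}).$$

Apart from (O), these are laws from [2, 3, 4] or simple variants of them. All are valid for partial functions. In the last implication, the first premise says that $y$ selects an $x$-preimage of each point of its domain. The second premise implies that there is no other preimage.

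For maximum iterate, put $\delta(x)=D(x^\uparrow)$ and $\delta_n(x)=D(x^nA(x))$. A *context* is a composite of finitely many, possibly zero, maps of the forms $e\mapsto D(ue)$ and $e\mapsto R(eu)$, with arbitrary parameters $u$. For each context $t$ we have the rule

$$\bigl(\forall n\in\mathbb N:\ t(\delta_n(x))\,y=t(\delta_n(x))\,z\bigr)\ \Longrightarrow\ t(\delta(x))\,y=t(\delta(x))\,z. \tag{Ω}$$

This is valid for partial functions, because $\delta(x)=\bigcup_n\delta_n(x)$ and images and preimages preserve unions. A special case is

$$\bigl(\forall n\in\mathbb N:\ e\,\delta_n(x)=0\bigr)\ \Longrightarrow\ e\,\delta(x)=0. \tag{Ω₀}$$

### 1.4. New results

**Theorem 1.** *Suppose $\uparrow\notin\tau$. A $\tau$-algebra is representable if and only if it satisfies the finite set of quasi-equations $\mathrm{Ax}(\tau)$. If $A,\wedge\in\tau$, the representable algebras form a finitely based variety.*

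The new content of Theorem 1 is that it covers signatures containing opposite.

**Theorem 2.** *Suppose $\uparrow\in\tau$.*

*(a) A countable $\tau$-algebra is representable if and only if it satisfies $\mathrm{Ax}(\tau)$ and (Ω). If $\wedge\in\tau$, the single rule (Ω₀) can replace (Ω).*

*(b) No first-order theory characterises representability among countable $\tau$-algebras.*

*(c) Some countable representable $\tau$-algebra is $L_{\infty\omega}$-equivalent to a non-representable algebra of cardinality $\aleph_1$. So (a) fails in cardinality $\aleph_1$, and no further $L_{\infty\omega}$-axioms can repair it.*

Let $\beta_\tau(n)$ be the least $N$ such that every representable $\tau$-algebra with at most $n$ elements has a representation on at most $N$ points.

**Theorem 3.** *Suppose, as in [2], that $\tau$ contains $\sqcup$ if it contains $\uparrow$. Then $\beta_\tau(n)=B^{1+o(1)}$, where $B$ is given by the table.*

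| $\tau$ contains | $A\notin\tau$ | $A\in\tau$, $\sqcup\notin\tau$ | $A,\sqcup\in\tau$ |
|---|---|---|---|
| none of $\wedge,F,{}^{-1}$ | $n$ | $n$ | $n$ |
| ${}^{-1}$, but neither $\wedge$ nor $F$ | $2^{\sqrt{2n}}$ | $n^2$ | $n$ |
| $F$, but not $\wedge$ | $3^{n/6}$ | $3^{n/6}$ | $2^{\sqrt{n/12}}$ |
| $\wedge$ | $n^{n/2}$ | $n^{n/2}$ | $n^{\sqrt{n/8}}$ |

*In the first row, $(n-1)/2\le\beta_\tau(n)\le 2n$ for all $n\ge3$.*

### 1.5. Method

We pass from an algebra to a left cancellative category of germs. With antidomain, this is essentially the ultrasubset construction of [2], which McLean [6] developed into a duality. The main new step replaces Schein's zigzag sequences by an action on *labellings* of the arrows leaving an object. Different kinds of labelling give the optimal bounds.

The idea of duplicating preimages to preserve opposite appears in [7], for finite algebras already known to be representable. For iteration we adapt the Rasiowa–Sikorski argument [8], a standard tool for infinitary program logics.

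## 2. The category of germs

In this section $S$ satisfies $\mathrm{Ax}(\tau)$. If $\uparrow\in\tau$, we also assume that $S$ is countable and satisfies (Ω).

By (B) and [2, 9], the basic reduct of $S$ is representable. We may therefore verify statements about the basic operations by treating elements as partial functions. In particular, the domain elements form a semilattice $E$, which is a Boolean algebra if $A\in\tau$. We often use
$$ae=D(ae)a,\qquad D(ab)=D(aD(b)),\qquad ab=ac\Rightarrow R(a)b=R(a)c.$$

For a filter $p$ of $E$ containing $D(a)$, define
$$p\cdot a=\{e:D(ae)\in p\}=\{e:e\ge R(da)\text{ for some }d\in p\}.$$
The two descriptions agree because $dD(a)\le D(ae)$ if and only if $R(da)\le e$. The set $p\cdot a$ is a filter containing $R(a)$. Writing $p\cdot a$ always presupposes $D(a)\in p$.

We have $p\cdot e=p$ for $e\in p$. Moreover,
$$D(ab)\in p\iff D(a)\in p\text{ and }D(b)\in p\cdot a, \tag{2.1}$$
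and in that case $p\cdot(ab)=(p\cdot a)\cdot b$.

Define a set $P$ of filters as follows.

- If $A\notin\tau$, take the principal filters $\langle e\rangle=\{d:d\ge e\}$, omitting $\langle0\rangle$ if $0\in\tau$.
- If $A\in\tau$ and $\uparrow\notin\tau$, take all ultrafilters.
- If $\uparrow\in\tau$, take the *standard* ultrafilters. These are the $p$ such that, for all $x$ and all contexts $t$, $t(\delta(x))\in p$ implies $t(\delta_n(x))\in p$ for some $n$.

Elements $a,b$ with $D(a),D(b)\in p$ have the same *germ* at $p$, written $[a]_p=[b]_p$, if $da=db$ for some $d\in p$. This is an equivalence relation, and it implies $p\cdot a=p\cdot b$.

**Lemma 4.**

1. *If $p\in P$ and $D(a)\in p$, then $p\cdot a\in P$.*
2. *If $q\in P$ and $R(a)\in q$, then $q=p\cdot a$ for some $p\in P$.*
3. *If $a\ne b$, then some $p\in P$ either contains exactly one of $D(a),D(b)$, or contains both and has $[a]_p\ne[b]_p$.*

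*Proof.* **Case $A\notin\tau$.** For (1), $\langle e\rangle\cdot a=\langle R(ea)\rangle$. If $0\in\tau$ and $R(ea)=0$, then $e=D(ea)=0$.

For (2), let $q=\langle d\rangle$ and put $e=D(ad)$. Then $R(ea)=R(ad)=d$, so $p=\langle e\rangle$ works.

For (3), if $D(a)\ne D(b)$, we may assume $D(a)\not\le D(b)$. Whether or not the domains are equal, $p=\langle D(a)\rangle$ then works. If $0\in\tau$, the generators chosen in (2) and (3) are nonzero.

**Case $A\in\tau$.** The map $e\mapsto D(ae)$ is a Boolean homomorphism from $E$ to the interval $[0,D(a)]$, so $p\cdot a$ is an ultrafilter. If $p$ is standard, so is $p\cdot a$, since $e\mapsto D(a\,t(e))$ is a context whenever $t$ is. This proves (1).

Call an ideal $J$ of $E$ *closed* if, for all $x$ and $t$, it contains $t(\delta(x))$ whenever it contains every $t(\delta_n(x))$. If $\uparrow\notin\tau$, call every ideal closed.

*Claim. Every proper closed ideal $J$ is disjoint from some $p\in P$.*

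Without $\uparrow$ this is the ultrafilter theorem. With $\uparrow$, enumerate the countably many pairs of a context and an element as $(t_i,x_i)$, $i\in\mathbb N$. We choose $1=e_0\ge e_1\ge\cdots$ outside $J$.

If $e_iA(t_i(\delta(x_i)))\notin J$, let this element be $e_{i+1}$. Otherwise $e_it_i(\delta(x_i))\notin J$. The map $e\mapsto e_it_i(e)=D(e_it_i(e))$ is a context, so closedness gives an $n$ with $e_it_i(\delta_n(x_i))\notin J$. Let this element be $e_{i+1}$.

The filter generated by the $e_i$ is disjoint from $J$. Extend it to an ultrafilter disjoint from $J$. By construction this ultrafilter is standard, which proves the claim.

For (2), take $J=\{e:R(ea)\notin q\}$. This is a proper ideal, because $e\mapsto R(ea)$ preserves finite joins and $R(a)\in q$. If $\uparrow\in\tau$, it is closed because $q$ is standard. Choose $p\in P$ disjoint from $J$. Since $A(a)\in J$, we have $D(a)\in p$. Also $R(da)\in q$ for every $d\in p$. Hence $p\cdot a\subseteq q$, and equality follows by maximality.

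For (3), take $J=\{e:ea=eb\}$. This is a proper ideal, and (Ω) says that it is closed. Choose $p\in P$ disjoint from $J$. Since $A(a)A(b)\in J$, the filter $p$ contains $D(a)$ or $D(b)$. If it contains both, the germs differ. ∎

Define a category $C(S)$ with objects $P$, arrows $[a]_p:p\to p\cdot a$, and composition
$$[a]_p[b]_{p\cdot a}=[ab]_p.$$
To see that this is well defined, suppose $da=da'$ and $eb=eb'$, where $d\in p$ and $e\in p\cdot a$. Then $d'=dD(ae)$ lies in $p$, and
$$d'ab=daeb=daeb'=d'ab'=d'a'b'.$$
The identity $1_p$ is the common germ of the elements of $p$. Thus $[a]_p=1_p$ if and only if $ea=e$ for some $e\in p$.

The category is *left cancellative*: $fg=fh$ implies $g=h$. Indeed, if $dab=dac$ with $d\in p$, then $R(da)b=R(da)c$, and $R(da)\in p\cdot a$.

In any left cancellative category, an arrow with a right inverse is invertible. If $fg$ is an identity, then $f(gf)=f$, so $gf$ is an identity too.

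The next two lemmas handle opposite.

**Lemma 5.** *Let $a,b$ be partial functions with $ba=D(b)$, and put*
$$c=A\bigl(R(A(R(b))\,a)\bigr)\,b.$$
*Then $ca=D(c)$ and $ac=R(c)$. If $ab=R(b)$, then $c=b$.*

*Proof.* The function $b$ selects an $a$-preimage of each $y\in\operatorname{dom}b$. The selected point is the only $a$-preimage of $y$ in $\operatorname{ran}b$. The function $c$ is the restriction of $b$ to the points with no $a$-preimage outside $\operatorname{ran}b$. Hence $c$ is the restriction of $b$ to the points with a unique $a$-preimage. All three assertions follow. ∎

**Lemma 6.** *Suppose ${}^{-1}\in\tau$. If $p$ is the only member of $P$ with $p\cdot a=q$, and $[a]_p$ is invertible, then $D(a^{-1})\in q$.*

*Proof.* Let $[b]_q$ be the inverse of $[a]_p$. Choose $d\in q$ with $dba=d$, taking $d$ to be the generator of $q$ if $A\notin\tau$. After replacing $b$ by $db$, we have $ba=D(b)=d$.

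Suppose $A\notin\tau$. By uniqueness and the proof of Lemma 4(2), $p=\langle e\rangle$ with $e=D(ad)=D(ab)$. Since $[ab]_p=1_p$, we have $ab=eab=e$. Since $q\cdot b=p$, we have $R(b)=e$. Now (O) gives $d\le D(a^{-1})$.

Suppose $A\in\tau$, and put $e=R(b)\in p$. If $R(A(e)a)\in q$, then Lemma 4(2), applied to $A(e)a$, gives $p'\in P$ with $A(e)\in p'$ and $p'\cdot a=q$. This contradicts uniqueness. Hence $A(R(A(e)a))\in q$, so the element $c$ of Lemma 5 has $D(c)\in q$. That lemma and (O) give $D(c)\le D(a^{-1})$. ∎

## 3. Representations from actions

Let $C$ be a small category. Write $C_p$ for the set of arrows with source $p$, and $C(p,q)$ for the set of arrows from $p$ to $q$.

An *action* $X$ of $C$ consists of pairwise disjoint **nonempty** sets $X_p$ and, for each arrow $f:p\to q$, a **surjection** $X_p\to X_q$, written $x\mapsto xf$. We require $x1_p=x$ and $(xf)g=x(fg)$. The *size* of the action is $\sum_p|X_p|$. An action is

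- *faithful* if distinct arrows induce distinct maps;
- *free* if $xf=x$ implies that $f$ is an identity;
- *separating* if $xf=xg$ implies $f=g$;
- *splitting* if, for every non-invertible $f:p\to q$, each point of $X_q$ has at least two $f$-preimages.

A separating action is free and faithful. The objectwise product of two actions is an action, and it has each of these four properties if either factor does.

Call an action *$\tau$-suitable* if it is faithful, is free when $F\in\tau$, is separating when $\wedge\in\tau$, and is splitting when ${}^{-1}\in\tau$.

**Proposition 7.** *Let $S$ be as in Section 2, and let $X$ be a $\tau$-suitable action of $C(S)$. Then*
$$\theta(a)=\{(x,\,x[a]_p):p\in P,\ D(a)\in p,\ x\in X_p\}$$
*is a representation of $S$ on $\bigcup_pX_p$.*

*Proof.* Lemma 4(3) and faithfulness show that $\theta$ is injective. It preserves composition by (2.1). For $e\in E$, the map $\theta(e)$ is the identity on $\bigcup_{p\ni e}X_p$. Hence $\theta$ preserves $D$, and also $0$, $1$ and $A$ when they are present.

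*Range.* Arrows act surjectively, so the range of $\theta(a)$ is the union of the sets $X_{p\cdot a}$. By Lemma 4(2), this union is $\bigcup_{q\ni R(a)}X_q$.

*Fixset.* By freeness, $\theta(a)$ fixes $x\in X_p$ if and only if $ea=e$ for some $e\in p$. By (F), this holds if and only if $F(a)\in p$.

*Intersection.* The equations in (∧) give $\theta(a\wedge b)\subseteq\theta(a)\cap\theta(b)$. Suppose $\theta(a)$ and $\theta(b)$ are defined and equal at $x\in X_p$. The action is separating, so $ea=eb$ for some $e\in p$. Then (∧) gives $D(a\wedge b)\in p$, so $\theta(a\wedge b)$ is defined at $x$.

*Preferential union.* By (⊔), $\theta(a\sqcup b)$ agrees with $\theta(a)$ on the domain of $\theta(a)$, and with $\theta(b)$ elsewhere.

*Maximum iterate.* By (↑) and induction on $n$, we have $\theta(a^nA(a))\subseteq\theta(a^\uparrow)$. Thus $\theta(a)^\uparrow\subseteq\theta(a^\uparrow)$. If $\theta(a^\uparrow)$ is defined at $x\in X_p$, then standardness gives $\delta_n(a)\in p$ for some $n$. So $\theta(a)^\uparrow$ is also defined at $x$, and the two functions are equal.

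*Opposite.* Suppose $\theta(a^{-1})$ maps $y$ to $x$. The first equation in (O) shows that $\theta(a)$ maps $x$ to $y$. The second shows that every $\theta(a)$-preimage of $y$ equals $x$. Hence $\theta(a^{-1})\subseteq\theta(a)^{-1}$.

Conversely, suppose $y\in X_q$ has a unique $\theta(a)$-preimage, lying in $X_p$. Arrows act surjectively, so $p$ is the only member of $P$ with $p\cdot a=q$. The action is splitting, so $[a]_p$ is invertible. By Lemma 6, $\theta(a^{-1})$ is defined at $y$. ∎

**Lemma 8.** *Every small left cancellative category has a separating, splitting action.*

*Proof.* Choose a set $L$ whose cardinality exceeds the number of arrows. Let $X_p$ be the set of injections $\lambda:C_p\to L$. For $f:p\to q$, put
$$(\lambda f)(g)=\lambda(fg)\qquad(g\in C_q). \tag{3.1}$$
By left cancellation, $g\mapsto fg$ is injective, so $\lambda f\in X_q$. Formula (3.1) respects identities and composition.

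Every injection $fC_q\to L$ extends to an injection $C_p\to L$, so $f$ acts surjectively. If $\lambda f=\lambda f'$, then evaluation at the identity gives $\lambda(f)=\lambda(f')$, and so $f=f'$.

If $f$ is not invertible, then $1_p\notin fC_q$. Replacing $\lambda(1_p)$ by an unused label changes $\lambda$ without changing $\lambda f$. So the action is splitting. ∎

**Proof of Theorems 1 and 2(a).** The axioms are valid. Proposition 7 and Lemma 8 show that they are sufficient. Two supplementary assertions remain.

*The variety assertion.* Suppose $A,\wedge\in\tau$ and $\uparrow\notin\tau$. The representable $\{;,\wedge,A,R\}$-algebras form a finitely based variety [2]. The operations $D,0,1,F$ are term definable, and (⊔) is equational. It remains to replace the implication in (O) by an equation.

Let $c(x,y)$ be the term of Lemma 5 with $a=x$ and $b=(yx\wedge1)y$. For partial functions, $bx=D(b)$ always holds. Hence the equation $D(c(x,y))\le D(x^{-1})$ is valid. If the premises of the implication hold, then $b=y$ and $c(x,y)=y$. So this equation entails the implication.

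*The single rule.* Suppose $\wedge,\uparrow\in\tau$, and that $S$ satisfies $\mathrm{Ax}(\tau)$ and (Ω₀). By Theorem 1, the $\uparrow$-free reduct of $S$ is representable. We have $dD(ue)=0$ if and only if $R(du)e=0$. By induction, each context $t$ has a companion context $t^*$ with
$$d\,t(e)=0\iff t^*(d)\,e=0.$$
Given $y,z$, put $d=(D(y)\vee D(z))A(y\wedge z)$, where $\vee$ is the join in $E$. Then $ey=ez$ if and only if $de=0$. So (Ω) for $t,x,y,z$ is (Ω₀) with $e=t^*(d)$. ∎

Any failure of a quasi-equation occurs in a countable subalgebra. Theorem 2(a) therefore also shows that the quasi-equations following from $\mathrm{Ax}(\tau)$ and (Ω) are exactly those valid for partial functions.

## 4. The limits for maximum iterate

**Proof of Theorem 2(b).** This is the usual compactness argument. In the algebra of all partial functions on $\mathbb N$, let $x$ be the predecessor map, undefined at $0$. Then $\delta(x)=1$, and $\delta_n(x)$ is the identity on $\{n\}$. By compactness and Löwenheim–Skolem, some countable elementarily equivalent algebra contains an element $x$ and a domain element $e\neq0$ with $\delta(x)=1$ and $e\delta_n(x)=0$ for every $n$. That algebra violates (Ω₀). ∎

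**Proof of Theorem 2(c).** Let $X$ be the set of sequences of natural numbers in which every number occurs infinitely often. Let $s$ be the shift on $X$. Let $e_i$ be the identity on the set of sequences beginning with $i$. These functions generate a countable $\tau$-algebra $T$ of partial functions, in which
$$D(s)=1,\qquad D(e_i)=e_i,\qquad e_ie_j=0\ \ (i\ne j),\qquad D\bigl((A(e_i)s)^\uparrow\bigr)=1. \tag{4.1}$$
Each permutation of $\mathbb N$, applied to the entries of the sequences, induces an automorphism of $T$ that fixes $s$ and permutes the $e_i$ accordingly.

Consider $\tau$-terms in variables $\sigma$ and $\varepsilon_\xi$, for $\xi<\omega_1$. Let $j$ be a finite partial injection from $\omega_1$ to $\mathbb N$ that is defined on the indices occurring in a term $w$. Write $w^j\in T$ for the value of $w$ at $\sigma=s$ and $\varepsilon_\xi=e_{j(\xi)}$.

Declare $w\approx w'$ if $w^j=(w')^j$, for some $j$ defined on the indices of both terms. By the symmetry just noted, this condition does not depend on $j$. So $\approx$ is a congruence. The quotient algebra $U$ has cardinality $\aleph_1$.

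Each $j$ induces an isomorphism between the subalgebra of $U$ generated by $\sigma$ and the $\varepsilon_\xi$ with $\xi\in\operatorname{dom}j$, and the subalgebra of $T$ generated by $s$ and the $e_i$ with $i\in\operatorname{ran}j$. By enlarging $j$ we can include any given element of $U$ or of $T$. These isomorphisms therefore form a back-and-forth system. By Karp's theorem [5], $U$ and $T$ satisfy the same $L_{\infty\omega}$-sentences.

The relations (4.1) hold in $U$ for $\sigma$ and the $\varepsilon_\xi$. Suppose $U$ had a representation. Its base would contain a point $x$, since $0\ne1$. By the last relation in (4.1), the forward $\sigma$-orbit of $x$ meets the domain of every $\varepsilon_\xi$. The orbit is countable, but these are $\aleph_1$ pairwise disjoint sets. This is a contradiction. ∎

## 5. Theorem 3: upper bounds

Let $S$ be representable with $2\le|S|\le n$. Put $C=C(S)$ and $m_p=|C_p|$. By Proposition 7, it suffices to construct small $\tau$-suitable actions of $C$.

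Every filter of $E$ is principal. The arrows leaving $\langle e\rangle$ correspond bijectively to the elements with domain $e$, by $[a]_{\langle e\rangle}\mapsto ea$. If $A\in\tau$, the objects are generated by atoms of $E$. Therefore
$$\sum_pm_p\le n,\qquad 2^{|P|}\le n\ \text{ if }A\in\tau,\qquad \prod_p(1+m_p)\le n\ \text{ if }\sqcup\in\tau. \tag{5.1}$$
For the last inequality, choose for each object $\langle e\rangle$ either $0$ or an element with domain $e$. Different choices have different preferential unions.

Each $G_p=C(p,p)$ is a finite left cancellative monoid, and hence a group.

### 5.1. A faithful action of linear size

Put $V_p=C_p\cup\{*_p\}$. For $f:p\to q$, let $f$ send $fg$ to $g$ for each $g\in C_q$, and send all other points of $V_p$ to $*_q$.

This map is well defined by left cancellation, and it is surjective. Applying $f$ and then $f'$ sends a point to an arrow $g$ exactly when that point is $ff'g$. So $V$ is an action. It is faithful, because $f:p\to q$ is the only arrow sending the point $f\in V_p$ to $1_q$.

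Its size is $\sum_p(m_p+1)\le2n$. This proves the upper bound in row 1.

### 5.2. A splitting action

Let $h(p)$ be the greatest length of a path of non-invertible arrows starting at $p$. Such a path cannot revisit an object, since the first arrow of a cycle has a right inverse. For $f:p\to q$, we have $h(p)=h(q)$ if $f$ is invertible, and $h(p)>h(q)$ otherwise.

Let $H_p$ be a copy of $\{0,1\}^{h(p)}$, and let arrows act by truncation to initial segments. This is a splitting action.

A path through $h+1$ distinct objects gives at least $(h+1)(h+2)/2$ arrows. Hence, by (5.1),
$$|H_p|\le2^{\sqrt{2n}},\qquad\text{and}\qquad |H_p|\le n\ \text{ if }A\in\tau. \tag{5.2}$$
So $V\times H$ has size at most $2n\,2^{\sqrt{2n}}$, and at most $2n^2$ if $A\in\tau$.

If $\sqcup\in\tau$, then $(1+m_p)2^{h(p)}\le\prod_q(1+m_q)\le n$, because there are at least $h(p)$ objects other than $p$. The size of $V\times H$ is then at most $n\log_2n$. This proves the upper bounds in row 2.

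### 5.3. Trimming

Call $p$ *dominant* if $m_p>m_q$ for all $q\ne p$. There is at most one dominant object.

**Lemma 9.** *Let $K\ge1$. Suppose $C$ has a free (respectively, separating) action with $|X_q|\le K$ for every non-dominant $q$. Then it has a free (respectively, separating) action of size at most $3n^2K$.*

*Proof.* We may assume that a dominant object $p$ exists. An arrow $q\to p$ gives an injection $C_p\to C_q$. So there is no such arrow with $q\ne p$.

Choose one point of $X_p$. For each $f:p\to q$ with $q\ne p$, and each $y\in X_q$, also choose one $f$-preimage of $y$. Replace $X_p$ by the union of the $G_p$-orbits of the chosen points, a set of at most $n(1+nK)$ points. The result is still an action, and it inherits freeness or separation. Its size is at most $n(1+nK)+nK\le 3n^2K$. ∎

### 5.4. Free and separating actions

Put $g_v=|G_v|$ and $M=\max_vm_v$. By left cancellation, $G_v$ acts freely on the right of $C(p,v)$. We refine the action of Lemma 8 in two ways.

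- Let $X_p$ consist of the families $(\lambda_v)_{v\in P}$ of $G_v$-equivariant maps $\lambda_v:C(p,v)\to G_v$.
- Let $X'_p$ consist of the families of injective $G_v$-equivariant maps $\lambda_v:C(p,v)\to\{1,\dots,M\}\times G_v$.

In both cases arrows act by (3.1). For $f:p\to q$, the map $g\mapsto fg$ identifies $C(q,v)$ with a union of orbits in $C(p,v)$. An equivariant map extends over the remaining orbits by choosing values on orbit representatives. In the second case the extension can be made injective, since there are at most $M$ orbits. So $X$ and $X'$ are actions.

The action $X$ is free. If $\lambda f=\lambda$ with $f\in G_p$, then $\lambda_p(1_p)=\lambda_p(f)=\lambda_p(1_p)f$, so $f=1_p$. The action $X'$ is separating, as in Lemma 8.

Fix a non-dominant $p$, and put $c_v=|C(p,v)|$, so that $\sum_vc_v=m_p$. Counting values on orbit representatives gives
$$|X_p|=\prod_vg_v^{\,c_v/g_v},\qquad |X'_p|\le\prod_v(Mg_v)^{c_v/g_v}. \tag{5.3}$$
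Choose $p'\ne p$ with $m_{p'}=M$. By (5.1), $m_p\le n/2$. For integers $1\le g\le M$ we have $g^{1/g}\le3^{1/3}$ and $(Mg)^{1/g}\le M$. Therefore
$$|X_p|\le3^{n/6},\qquad |X'_p|\le n^{n/2}. \tag{5.4}$$

Now suppose $\sqcup\in\tau$. If $v\in\{p,p'\}$, then $m_v\ge m_p$. For any $f:p\to v$, the injection $C_v\to C_p$ is then onto, so $f$ is invertible. Thus $C(p,v)$ has at most one orbit, and $p,p'$ together contribute at most $n^4$ to either product in (5.3).

For every other object $v$, (5.1) gives
$$(1+g_v)\,m_p^2\le(1+g_v)\,m_pM\le n. \tag{5.5}$$
Suppose there is such an object; otherwise (5.6) below is immediate. The logarithm of the remaining part of the first product is at most
$$m_p\max_{v\ne p,p'}\frac{\log g_v}{g_v}\ \le\ \sqrt n\,\max_{g\in\{1,2,\dots\}}\frac{\log g}{g\sqrt{1+g}}\ =\ \sqrt{n/12}\,\log2.$$
The maximum occurs at $g=2$: the expression vanishes at $g=1$, decreases for $g\ge3$, and $(\log3)/6<(\log2)/\sqrt{12}$.

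The remaining part of the second product is at most $M^{m_p}$. By (5.5), $M\le n/(2m_p)$ and $m_p\le\sqrt{n/2}$. For $n\ge15$, the function $m\mapsto m\log(n/(2m))$ increases on $(0,\sqrt{n/2}\,]$. So $M^{m_p}\le(n/2)^{\sqrt{n/8}}$. Thus, when $\sqcup\in\tau$ and $n\ge15$,
$$|X_p|\le n^4\,2^{\sqrt{n/12}},\qquad |X'_p|\le n^4\,n^{\sqrt{n/8}}. \tag{5.6}$$

Apply Lemma 9 to $X$ for row 3, and to $X'$ for row 4, using (5.4) or (5.6). Then multiply by $V\times H$ to obtain a $\tau$-suitable action. By (5.2), these steps cost a factor of at most $n^{O(1)}2^{\sqrt{2n}}$, and only $n^{O(1)}$ when $A\in\tau$. This proves the upper bounds in rows 3 and 4.

## 6. Theorem 3: lower bounds

### 6.1. Algebras from categories

Let $C$ be a finite left cancellative category with $m$ arrows and $k$ objects. Use Lemma 8 to regard its arrows as partial functions on $\bigcup_pX_p$. Define three sets of partial functions.

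- $S_1(C)$ consists of the arrows, the empty function and the identity. It has at most $m+2$ elements.
- $S_2(C)$ consists of the arrows and the identity maps on all unions of sets $X_p$. It has at most $m+2^k$ elements.
- $S_3(C)$ consists of all unions of arrows with pairwise distinct sources. It has $\prod_p(1+|C_p|)$ elements.

Arrows act surjectively, and distinct arrows have disjoint graphs. It follows that all three sets are closed under $;,D,R,0,1,F,\wedge$. The sets $S_2(C)$ and $S_3(C)$ are closed under $A$, and $S_3(C)$ is closed under $\sqcup$.

Let $a\in S_3(C)$. Since the action is splitting, $a^{-1}$ is defined at a point of $X_q$ exactly when $a$ contains just one arrow with target $q$ and that arrow is invertible. In that case $a^{-1}$ agrees on $X_q$ with the inverse arrow. So all three sets are closed under opposite.

When $a$ is iterated from a point of $X_p$, the sequence of arrows used depends only on $p$. So $S_3(C)$ is closed under $\uparrow$.

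Thus $S_i(C)$ is a representable $\tau$-algebra for each $\tau$ in column $i$ of the table.

**Lemma 10.** *If the $\tau$-algebra $S_i(C)$ has a representation on $N$ points, then $C$ has a $\tau$-suitable action of size at most $N$.*

*Proof.* Let $\theta$ be the representation, and let $z\in S_i(C)$ be the empty function. Since $D(z)=z$, the map $\theta(z)$ is the identity on some set $Z$. This set may be nonempty if $0\notin\tau$.

Put $Y_p=\operatorname{dom}\theta(1_p)\setminus Z$. These sets are nonempty because $z<1_p$. They are disjoint because $1_p1_q=z$ for $p\ne q$.

For $f:p\to q$, we have $D(f)=1_p$, $R(f)=1_q$ and $zf=fz=z$. So $\theta(f)$ fixes $Z$ pointwise and maps $Y_p$ onto $Y_q$. This defines an action, which is faithful because $\theta$ is injective.

Finally, $F(f)=z$ for non-identity $f$, $\;f\wedge g=z$ for $f\ne g$, and $f^{-1}=z$ for non-invertible $f$. These equations make the action free, separating or splitting when the corresponding symbol is in $\tau$. ∎

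### 6.2. Rows 1 and 2

Let $G$ be cyclic of order $\ell$, where $\ell$ is $1$ or a prime. Take objects $0,\dots,k$, with one arrow $i\to j$ whenever $i\ge j\ge1$, and arrows $(i,g):i\to0$ for $i\ge0$ and $g\in G$. Compose by
$$(i\to j)(j,g)=(i,g),\qquad (i,g)(0,g')=(i,gg').$$
The other composites are forced. This category is left cancellative and has $k(k+1)/2+(k+1)\ell$ arrows.

A faithful action has $|Y_0|\ge\ell$. If it is also splitting, then $|Y_k|\ge2^k\ell$, since the arrows $i\to i-1$ are not invertible. We apply Lemma 10 with three choices of parameters, using Bertrand's postulate to find the primes.

- Take $k=0$ and a prime $\ell$ with $(n-1)/2\le\ell\le n-1$. Each $S_i(C)$ has $\ell+1\le n$ elements. Hence $\beta_\tau(n)\ge(n-1)/2$ for every signature in the table. This settles row 1, and column 3 of row 2.
- Take $\ell=1$ and $k=\sqrt{2n}-O(1)$ with $|S_1(C)|\le n$. This gives $2^{\sqrt{2n}-O(1)}$ in column 1 of row 2.
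- Take $k=\lfloor\log_2n\rfloor-2$ and a prime $\ell$ between $n/(8(k+1))$ and $n/(4(k+1))$. Then $|S_2(C)|\le n$ for large $n$. This gives a lower bound of order $n^2/\log n$ in column 2 of row 2.

### 6.3. Rows 3 and 4

Let $G$ be cyclic of order $\ell\in\{1,2,3\}$, and let $r\geq2$. Let $W=\{1,\dots,r\}\times G$, with $G$ acting on the right. The group $\Gamma$ of $G$-equivariant permutations of $W$ is the wreath product $G\wr\mathrm{Sym}(r)$. It is generated by a transposition, an $r$-cycle, and a generator of $G$ acting on the first copy of $G$. Let $\Gamma_0$ consist of these generators and the identity.

Define a category with objects $u,w,v$. Its arrows are $1_u$, $1_w$, the elements of $G$ as arrows $v\to v$, and
$$s_\gamma:u\to w\quad(\gamma\in\Gamma_0),\qquad a_i:w\to v,\quad b_i:u\to v\quad(i\in W).$$
Composition is given by multiplication in $G$ and by
$$s_\gamma a_i=b_{\gamma(i)},\qquad a_ig=a_{ig},\qquad b_ig=b_{ig}.$$
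It is associative because each $\gamma$ is equivariant. It is left cancellative because each $\gamma$ is injective and $G$ acts freely on $W$. We have
$$|S_1(C)|,\ |S_2(C)|\le2r\ell+O(1),\qquad |S_3(C)|\le(1+\ell)(r\ell+6)^2. \tag{6.1}$$

**Lemma 11.** *Every separating action $Y$ of this category has $|Y_w|\ge r!$. Every free action has $|Y_w|\ge\ell^r$.*

*Proof.* For $x\in Y_w$, define $\lambda_x:W\to Y_v$ by $\lambda_x(i)=xa_i$. This map is equivariant. Let $\Lambda=\{\lambda_x:x\in Y_w\}$, so that $1\le|\Lambda|\le|Y_w|$.

Given $x\in Y_w$, surjectivity provides $y\in Y_u$ with $ys_{\mathrm{id}}=x$. For $\gamma\in\Gamma_0$,
$$\lambda_{ys_\gamma}(i)=ys_\gamma a_i=yb_{\gamma(i)}=ys_{\mathrm{id}}a_{\gamma(i)}=\lambda_x(\gamma(i)).$$
So $\Lambda$ is closed under precomposition with $\Gamma_0$. Since $\Gamma$ is finite, $\Lambda$ is closed under precomposition with all of $\Gamma$.

If the action is separating, then $\lambda_x$ is injective. Hence $|\Lambda|\ge|\Gamma|\ge r!$.

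Suppose the action is free. For $c\in G^r$, define $\gamma_c\in\Gamma$ by $\gamma_c(j,g)=(j,c_jg)$. Then $\lambda_x(\gamma_c(j,1))=\lambda_x(j,1)c_j$. By freeness, distinct $c$ give distinct maps $\lambda_x\circ\gamma_c$. Hence $|\Lambda|\ge\ell^r$. ∎

Now choose $r$ as large as (6.1) allows for an algebra of at most $n$ elements, and apply Lemmas 10 and 11.

| Signature | $\ell$ | $r$ | Lower bound for $\beta_\tau(n)$ |
|---|---|---|---|
| $F\in\tau$, $\sqcup\notin\tau$ | $3$ | $n/6-O(1)$ | $3^{n/6-O(1)}$ |
| $F,\sqcup\in\tau$ | $2$ | $\sqrt{n/12}-O(1)$ | $2^{\sqrt{n/12}-O(1)}$ |
| $\wedge\in\tau$, $\sqcup\notin\tau$ | $1$ | $n/2-O(1)$ | $r!=n^{(1-o(1))n/2}$ |
| $\wedge,\sqcup\in\tau$ | $1$ | $\sqrt{n/2}-O(1)$ | $r!=n^{(1-o(1))\sqrt{n/8}}$ |

These match the upper bounds of Section 5, which completes the proof of Theorem 3. ∎
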